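\documentclass[twoside,10pt,a4paper,leqno]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage{titlesec}
\usepackage{indentfirst}
\titleformat{\section}{\centering\normalsize\scshape}{\thesection.}{0.5em}{}
\titleformat{\subsection}{\normalsize\bfseries}{\thesubsection.}{0.5em}{}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gm}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Mc}{\mathcal{M}_c}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tQ}{\widetilde{Q}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Proof}{\noindent\textbf{Proof}\hspace{0.3cm}}
\newcommand{\ProofOf}[1]{\noindent\textbf{Proof of #1:}\ }
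\newcommand{\Claim}[1]{\medskip\noindent\textbf{Claim #1:}\ }
\newcommand{\End}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
\bf\large MATHER THEORY FOR CONTACT TONELLI HAMILTONIAN SYSTEMS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\small {\sc Abstract.} We extend Mather's theory of minimizing measures to contact Tonelli Hamiltonians $H(x,u,p)$ with no monotonicity in $u$. We assume that $H$ is periodic in $u$, or we work between two subsolutions. We construct the $\alpha$ and $\beta$ functions and minimizing measures with prescribed rotation vector, and we prove the graph theorem for every cohomology class with $\alpha(c)\neq0$. In the periodic case the Mather set avoids the level $H=0$, is a Lipschitz graph, and is calibrated by a bi-Lipschitz hull function. We also obtain closed orbits over every closed manifold. Mather's theorems for autonomous Hamiltonians are the case in which $H$ does not depend on $u$.
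\end{quote}

\tableofcontents

\section{Introduction and main results}

Let $M$ be a closed connected Riemannian manifold of positive dimension. For a Tonelli Hamiltonian on $T^*M$, Mather \cite{M} minimized the average action among invariant measures with a given rotation vector. He obtained two conjugate convex functions $\alpha$ and $\beta$ and a minimizing measure for every rotation vector, and he proved that these measures live on Lipschitz graphs. Dias Carneiro \cite{Ca} identified $\alpha$ with their energy. Fathi's weak KAM theorem \cite{F} provides solutions of the Hamilton--Jacobi equation that calibrate them.

On $T^*M\times\R$, with the contact form $du-p\,dx$, a function $H(x,u,p)$ generates the system
\begin{equation}\label{ode}
\dot x=H_p,\qquad \dot p=-H_x-H_u\,p,\qquad \dot u=p\cdot H_p-H .
\end{equation}
The energy is no longer conserved. Instead,
\begin{equation}\label{energy}
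\frac{d}{dt}H=-H_u\,H .
\end{equation}
Thus the level $\{H=0\}$ is invariant. On its complement, (\ref{ode}) is the Reeb flow of $(p\,dx-du)/H$.

Wang and Yan \cite{WY} found an implicit variational principle for (\ref{ode}) and proposed to build a contact Mather theory on it; see also \cite{WWY1,WWY2,CCJWY}. Aubry, Mather and Ma\~n\'e sets have since been constructed for conformally symplectic systems \cite{MS}, for $H$ increasing in $u$ \cite{WWY3}, and beyond that case \cite{NW,RWY,JYZ}. These sets are attached to solutions of $H(x,u,Du)=0$. They lie in $\{H=0\}$, and their rotation vectors cannot be prescribed. In this paper we develop the part of Mather's theory that depends on a homology or cohomology class. As we shall see, it typically lives off the zero level.

We consider $H$ of class $C^3$ satisfying the following conditions:
\begin{itemize}
\item[\textbf{(H1)}] \textbf{Positive Definiteness}: $H_{pp}$ is positive definite everywhere;
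\item[\textbf{(H2)}] \textbf{Superlinearity}: $H$ is superlinear in $p$, uniformly for $(x,u)$ in compact sets;
\item[\textbf{(H3)}] \textbf{Lipschitz Continuity}: $|H_u|\leq\lambda$ for some $\lambda>0$;
\item[\textbf{(H4)}] \textbf{Confinement}: one of the following holds.
\begin{itemize}
\item[\textbf{(P)}] $H$ is $1$-periodic in $u$. We put $Q=M\times\R/\Z$.
\item[\textbf{(B)}] There are Lipschitz functions $\varphi_-\leq\varphi_+$ on $M$, called \emph{barriers}, with $H(x,\varphi_\pm,D\varphi_\pm)\leq0$ a.e. We put $Q=\{(x,u):\varphi_-(x)\leq u\leq\varphi_+(x)\}$.
\end{itemize}
\end{itemize}
The barriers are \emph{strict} if $\varphi_-<\varphi_+$ and $H(x,\varphi_\pm,D\varphi_\pm)\leq-\eps$ a.e.\ for some $\eps>0$. A \emph{positive section} is a $C^1$ function $\psi$ with $\varphi_-<\psi<\varphi_+$ and $H(x,\psi(x),p)>0$ for all $(x,p)$. In case (B) we replace $H$ by $H(x,\chi(u),p)$, where $\chi$ is smooth and bounded, $|\chi'|\leq1$, and $\chi(u)=u$ on a large interval. This changes nothing near $Q$. Hence (H3) is needed only for bounded $u$, and in both cases all bounds on $H$ are uniform in $u$.

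Let $L(x,u,v)=\sup_p\{p\cdot v-H(x,u,p)\}$. Through the Legendre transformation we also regard $L$ as a function on the phase space, so that $\dot u=L$ along (\ref{ode}). A Lipschitz curve $(\gm,u):[0,T]\to M\times\R$ is \emph{admissible} if
\[
\dot u\geq L(\gm,u,\dot\gm)\quad\text{a.e.}
\]
Its \emph{rise} is $u(T)-u(0)$; in case (P) this is computed on a lift. Let $\eta_c$ be the harmonic $1$-form in the class $c\in H^1(M,\R)$, and define $[\gm]\in H_1(M,\R)$ by $\langle c,[\gm]\rangle=\int_\gm\eta_c$.

Put $\pi(x,u,p)=(x,u)$ and $\tQ=\pi^{-1}(Q)$. Let $\fM$ be the set of invariant probability measures $\mu$ on $\tQ$ with finite action $A(\mu)=\int L\,d\mu$. The rotation vector $\rho(\mu)\in H_1(M,\R)$ is given by $\langle c,\rho(\mu)\rangle=\int\eta_c(H_p)\,d\mu$. We set
\begin{equation}\label{ab}
\beta(\omega)=\inf\{A(\mu):\mu\in\fM,\ \rho(\mu)=\omega\},\qquad
\alpha(c)=\sup_{\mu\in\fM}\{\langle c,\rho(\mu)\rangle-A(\mu)\}.
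\end{equation}
A measure attaining $\alpha(c)$ is \emph{$c$-minimizing}. The \emph{Mather set} $\Mc$ is the closure of the union of the supports of these measures. An invariant measure or a closed orbit is \emph{neutral} if $H_u$ has zero mean on it.

Under (H1)--(H4) we prove four theorems. The first says that invariant measures minimize among all admissible curves.

\begin{Theorem}\label{thA}
Let $(\gm_j,u_j):[0,T_j]\to Q$ be admissible curves with $T_j\to\infty$, $[\gm_j]/T_j\to\omega$ and $(u_j(T_j)-u_j(0))/T_j\to a\in\R$. Then some $\mu\in\fM$ satisfies $\rho(\mu)=\omega$ and $A(\mu)\leq a$. The extrema in (\ref{ab}) are attained whenever they are finite. Moreover:
\begin{itemize}
\item[(i)] In case (P), $\alpha$ and $\beta$ are finite, convex, superlinear and conjugate. In particular, there is a minimizing measure for every rotation vector.
\item[(ii)] In case (B), $A=0$ on $\fM$, the set $\rho(\fM)$ is compact and convex, and $\alpha$ is its support function. If there is a positive section, then $\rho(\fM)$ is a neighborhood of $0$, so $\alpha(c)>0$ for all $c\neq0$.
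\end{itemize}
\end{Theorem}

The main result is the graph theorem.

\begin{Theorem}\label{thB}
Let $\alpha(c)$ be finite and nonzero. Then $\Mc$ is compact, $\pi$ is injective on $\Mc$, and $\alpha(c)H\geq0$ on $\Mc$. The inverse of $\pi|_K$ is Lipschitz for every compact $K\subset\Mc\cap\{H\neq0\}$. Moreover:
\begin{itemize}
\item[(i)] In case (P), $\alpha(c)H>0$ on all of $\Mc$. Hence $\Mc$ is a Lipschitz graph over a compact subset of $M\times\R/\Z$, and it consists of Reeb orbits.
\item[(ii)] In case (B) with strict barriers, every ergodic $c$-minimizing measure is neutral. For almost every $k\in(-\eps,\eps)$ such that the $\alpha$ function of $H+k$ is finite and nonzero at $c$, all $c$-minimizing measures of $H+k$ give zero mass to $\{H+k=0\}$.
\end{itemize}
\end{Theorem}

The third result is the corresponding weak KAM theorem. We write $\bar c$ for a primitive of $\eta_c$ on the abelian cover of $M$.

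\begin{Theorem}\label{thC}
Assume (P) and $\alpha(c)\neq0$. There are $\delta>0$ and a Lipschitz function $U:M\times\R\to\R$ with
\[
U(x,\theta+1)=U(x,\theta)+1,\qquad \delta\leq\partial_\theta U\leq\delta^{-1}\quad\text{a.e.},
\]
such that $w(x,t)=U(x,\bar c(x)-\alpha(c)t)$ is a viscosity solution of $w_t+H(x,w,Dw)=0$ on the abelian cover, for all $t\in\R$. Every orbit in $\Mc$ lifts to the graph of a time translate of $w$.
\end{Theorem}

The last theorem extends the theorem of Lyusternik and Fet \cite{LF} on closed geodesics.

\begin{Theorem}\label{thD}
\begin{itemize}
\item[(i)] In case (P), the flow on $T^*M\times\R/\Z$ has infinitely many closed orbits in $\{H>0\}$. Every nontrivial free homotopy class of loops in $M$ contains the projections of infinitely many of them.
\item[(ii)] Assume (B), with strict barriers and a positive section. Then $\tQ$ contains a neutral closed orbit, which is not a rest point if $0$ is a regular value of $H$. It contains a neutral closed orbit in every nontrivial free homotopy class. If $\pi_1(M)$ has exponential growth, then $\tQ$ contains a compact invariant set of positive topological entropy.
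\end{itemize}
\end{Theorem}

Here is an explicit class for case (B). It contains $H_0(x,p)+k-u^2$ for every $C^3$ Tonelli Hamiltonian $H_0$ and every $k>-\min H_0$.

\begin{Corollary}\label{cor}
Let $H$ satisfy (H1), (H2), and (H3) for bounded $u$. Suppose that $H$ is concave in $u$, that $H(x,0,p)>0$ for all $(x,p)$, and that $H(x,\pm b,0)<0$ for some $b>0$ and all $x$. Take $\varphi_\pm=\pm b$. Then, for every $c\neq0$, $\Mc$ is a nonempty compact Lipschitz graph contained in $\{H>0\}$. The Reeb flow on $\{H>0\}$ has a closed orbit, and it has one in every nontrivial free homotopy class.
\end{Corollary}

If $H$ does not depend on $u$, then $\alpha$ and $\beta$ are Mather's functions, and $\Mc$ is the product of the classical Mather set with $\R/\Z$. Adding a constant to $H$ does not change this set and makes $\alpha(c)\neq0$. So Theorems \ref{thA} and \ref{thB} contain Mather's theorems in the autonomous case. At the other extreme, if $\varphi_-=\varphi_+$ is a viscosity solution, then $\fM$ is the set of Mather measures attached to that solution in \cite{RWY}.

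Three examples on a flat torus show the role of the hypotheses.
\begin{itemize}
\item For $H=\frac12|p|^2+u$ there are closed admissible curves in every homology class, but every invariant measure has zero rotation vector. So Theorem \ref{thA} needs some confinement.
\item For $H=\frac12|p|^2+\sin2\pi u$ we have $\alpha(0)=0$, and $\mathcal M_0$ contains $\{u=\frac14,\ |p|^2=2\}$. So the graph theorem needs $\alpha(c)\neq0$.
\item For $H=\frac12|p|^2+p_1-u^2$ and $\varphi_\pm=\pm1$ we have $\alpha(dx_1)=1$, and the Mather set lies in $\{H=0\}$. So exceptional values of $k$ do occur in Theorem \ref{thB}(ii).
\end{itemize}
We do not treat connecting orbits. We also add little when $H_u$ never vanishes, since then all invariant measures lie in $\{H=0\}$.

The closest earlier work is the following. On tori, case (P) appears in the homogenization problem of Imbert and Monneau \cite{IM}, whose effective Hamiltonian corresponds to our $\alpha$. Mitake, Ni and Tran \cite{MNT} treat continuous convex $H$ by cutting and patching curves in the $(x,u)$-space. They obtain bounded correctors, which are H\"older under growth conditions, and they raise the possibility of an Aubry--Mather theory. For Tonelli $H$ and $\alpha(c)\neq0$, Theorem \ref{thC} gives Lipschitz correctors whose time translates form a foliation. There is also a close analogy with Suhr's Lorentzian Aubry--Mather theory \cite{Su}, with $\{H=0\}$ in the role of the light cone. In that theory the Lipschitz graph property holds away from the light cone, and calibrated curves stay away from it.

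Adding a closed form to $L$ changes the equations (\ref{ode}), so Mather's argument does not apply directly. We treat admissibility as a constraint and minimize a linear functional. Where $H\neq0$, a change of speed converts a gain in $u$ into a gain in time, and the problem is locally of Finsler type. At $H=0$ this conversion fails, and errors in $u$ may grow exponentially. The key step is a variation along orbits of zero energy, given by a Riccati equation, which gains an unbounded amount of time while $u$ changes by a bounded amount.

The paper is organized as follows. Section 2 collects the properties of admissible curves. Section 3 proves Theorem \ref{thA} and an exchange lemma. Sections 4 and 5 prove Theorem \ref{thB}, and Section 6 proves Theorem \ref{thC}. Section 7 proves Theorem \ref{thD} and Corollary \ref{cor}.

\section{Admissible curves}

An \emph{orbit segment} is the projection to $M\times\R$ of a solution of (\ref{ode}) on a compact interval. It determines the solution through $p=L_v$. An admissible curve is \emph{strictly admissible} if it is piecewise $C^1$ and $\dot u-L$ has a positive lower bound. This property survives small piecewise $C^1$ perturbations. In particular, the endpoints and the duration of such a curve can be changed slightly in any direction.

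The letter $C$ denotes constants that may change from line to line, and $\iota$ is the injectivity radius of $M$. We have $L_u=-H_u$, and for every $K>0$ there is $C_K>0$ with
\begin{equation}\label{super}
L(x,u,v)\geq K|v|-C_K .
\end{equation}

\subsection{The implicit variational principle}

We use the principle of \cite{WY} in the form proved under (H1)--(H3) in \cite{WWY1,WWY2}.

\begin{Proposition}\label{ivp}
There is a function $h_{x_0,u_0}(x,t)$, $t>0$, continuous in all its arguments and strictly increasing in $u_0$, such that
\begin{equation}\label{h}
h_{x_0,u_0}(x,t)=u_0+\min_{\gm}\int_0^tL\big(\gm(\tau),h_{x_0,u_0}(\gm(\tau),\tau),\dot\gm(\tau)\big)\,d\tau .
\end{equation}
The minimum is taken over Lipschitz curves from $x_0$ to $x$. Along each such curve, $g(\tau)=h_{x_0,u_0}(\gm(\tau),\tau)$ tends to $u_0$ as $\tau\to0$. If $\gm$ is a minimizer, then $(\gm,g)$ is an orbit segment.
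\end{Proposition}

Let $(\gm,u)$ be admissible and start at $(x_0,u_0)$. By (\ref{h}) we have $\dot g\leq L(\gm,g,\dot\gm)$, so $\dot u-\dot g\geq-\lambda|u-g|$. Gronwall's inequality gives
\begin{equation}\label{herg}
u(t)\geq h_{x_0,u_0}(\gm(t),t).
\end{equation}
Equality forces $u\equiv g$ on $[0,t]$. Then $\gm$ is a minimizer and $(\gm,u)$ is an orbit segment.

We need a version in a fixed homotopy class.

\begin{Lemma}\label{tonelli}
Let $(\gm,u)$ be admissible on $[0,T]$. There is an orbit segment $(X,Y)$ on $[0,T]$ such that $X$ is homotopic to $\gm$ with fixed endpoints, $Y(0)=u(0)$ and $Y(T)\leq u(T)$. The last inequality can be made strict unless $(\gm,u)$ is an orbit segment.
\end{Lemma}
\Proof
Let $\mathcal C$ be the set of admissible curves on $[0,T]$ whose rise is at most $u(T)-u(0)$. Since $L$ is bounded below, their rise on every subinterval is at most a fixed $C$. By (\ref{super}), their length in $M$ on an interval of duration $t$ is at most $(C+C_Kt)/K$, for every $K$. So we can choose $\tau=T/N$, $N\geq2$, such that this length is less than $\iota/2$ on intervals of duration $2\tau$.

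For a chain $x_0=\gm(0),x_1,\dots,x_N=\gm(T)$, define $y_0=u(0)$ and $y_{i+1}=h_{x_i,y_i}(x_{i+1},\tau)$. Proposition \ref{ivp} gives a broken orbit through the points $(x_i,y_i)$. If $y_N\leq u(T)$, this broken orbit belongs to $\mathcal C$, so it is homotopic to the broken geodesic through the $x_i$. The chains for which $y_N\leq u(T)$ and this homotopy class is that of $\gm$ form a compact set. By (\ref{herg}) and monotonicity, this set contains the chain $x_i=\gm(i\tau)$. Choose a chain in it that minimizes $y_N$.

Suppose that its broken orbit is not an orbit segment on $[(i-1)\tau,(i+1)\tau]$. Then $y_{i+1}>h_{x_{i-1},y_{i-1}}(x_{i+1},2\tau)$. Replacing $x_i$ by the position at time $\tau$ of a minimizer lowers $y_{i+1}$, and hence $y_N$. The homotopy class is unchanged, since both pieces are short. This is a contradiction, so the broken orbit is an orbit segment.

If the minimum equals $u(T)$, then the chain $\gm(i\tau)$ is itself minimizing, and $y_i=u(i\tau)$ for all $i$. By the equality case of (\ref{herg}), $(\gm,u)$ is then one of its broken orbits, hence an orbit segment.
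\End

\subsection{A priori compactness}

\begin{Lemma}\label{barrier}
In case (B), an admissible curve with $u(0)\geq\varphi_-(\gm(0))$ and $u(T)\leq\varphi_+(\gm(T))$ lies in $Q$. If the barriers are strict, every complete orbit in $\tQ$ satisfies $|u-\varphi_\pm(x)|\geq\eps/\lambda$.
\end{Lemma}
\Proof
Let $\varphi$ be a barrier, and put $\eps=0$ if the barriers are not strict. By convexity of $H$ and Fenchel's inequality,
\begin{equation}\label{dom}
\frac{d}{dt}\varphi(\gm)\leq L(\gm,\varphi(\gm),\dot\gm)-\eps\quad\text{a.e.}
\end{equation}
along every absolutely continuous curve; see \cite{F}. So $g=u-\varphi(\gm)$ satisfies $\dot g\geq\eps-\lambda|g|$. Both conditions $g\geq0$ and $g>0$ are therefore preserved forward in time, which gives the first assertion. If $|g|<\eps/\lambda$ at some time, then $g$ is negative at an earlier time and positive at a later time. This gives the second.
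\End

\begin{Lemma}\label{compact}
For each $a\in\R$, the solutions in $\tQ$ of duration $1$ and rise at most $a$ lie in a compact subset of $\tQ$.
\end{Lemma}
\Proof
At some time $L\leq a$, so $\dot x$, $p$ and $H$ are bounded at that time. By (\ref{energy}), $|H|$ is bounded on the whole interval, and $H$ is proper on $\tQ$.
\End

In case (B), it follows that all solutions in $\tQ$ of duration at least $1$ lie in one compact set $\cK$. In case (P), (\ref{energy}) shows that the flow is complete.

\subsection{Change of speed}

To \emph{run a curve at speed} $s(t)>0$ means to reparametrize it by the time $\int dt/s$. The new curve is admissible if and only if $\dot u\geq s^{-1}L(\gm,u,s\dot\gm)$. Since $L_v\cdot v-L=H$, we have, uniformly on compact sets,
\begin{equation}\label{speed}
s^{-1}L(x,u+y,sv)=L(x,u,v)-H_u\,y+H\,(s-1)+O\big(y^2+(s-1)^2\big).
\end{equation}
Here $H$ and $H_u$ are evaluated at $(x,u,L_v(x,u,v))$.

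\section{Minimizing measures}

\subsection{Existence}

\ProofOf{Theorem \ref{thA}}
By Lemmas \ref{tonelli} and \ref{barrier}, we can replace the curves by orbit segments in $Q$ without changing $[\gm_j]$ or increasing the rise. Let $\mu_j$ be the normalized time measure on the $j$-th solution. Then $\limsup\int L\,d\mu_j\leq a$. By (\ref{super}), the $\mu_j$ are tight and $|H_p|$ is uniformly integrable. So a subsequence converges to a probability measure $\mu$ with $\rho(\mu)=\omega$ and $A(\mu)\leq a$. It is invariant because $T_j\to\infty$; here we use completeness in case (P) and the compact set $\cK$ in case (B).

The same argument shows that the sets $\{\mu\in\fM:A(\mu)\leq C\}$ are compact, that $\rho$ is continuous on them, and that $A$ is lower semicontinuous. Hence the extrema are attained. Since $A$ and $\rho$ are affine, $\beta$ and $\rho(\fM)$ are convex.

Every $\omega\neq0$ is a limit of $[\gm_j]/T_j$ for curves of speed at most $C|\omega|$, obtained by repeating loops that form a homology basis. In case (P) these curves are admissible when $u$ is affine with a fixed large slope, so $\beta$ is finite. It is superlinear by (\ref{super}), and (i) follows by convex duality.

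In case (B), $u$ is bounded, so $A=0$ on $\fM$. If $\psi$ is a positive section, then $L(x,\psi(x),0)<0$. Hence there is $\delta_0>0$ such that
\begin{equation}\label{slow}
(\gm,\psi\circ\gm)\ \text{is strictly admissible whenever $\gm$ is piecewise $C^1$ and }|\dot\gm|\leq\delta_0 .
\end{equation}
So $\rho(\fM)$ contains all small $\omega$.
\End

\subsection{Exchange of orbit segments}

From now until the end of Section 6 we fix $c$ with $\alpha:=\alpha(c)$ finite and nonzero. For a curve $\sigma=(\gm,u)$ of duration $T$ we put
\[
A_c(\sigma)=u(T)-u(0)-\int_\gm\eta_c+\alpha T .
\]
This is additive under concatenation. Almost all ergodic components of a $c$-minimizing measure are $c$-minimizing. Along a typical orbit of an ergodic $c$-minimizing measure, Birkhoff's theorem gives $A_c(\sigma|_{[0,T]})=o(T)$.

\begin{Lemma}\label{lower}
For every $\epsilon>0$ there is $C$ such that $A_c(\sigma)\geq-\epsilon T-C$ for all admissible curves $\sigma$ in $Q$.
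\end{Lemma}
\Proof
Otherwise there are curves with $A_c(\sigma_j)\leq-\epsilon T_j-j$. By (\ref{super}), $A_c(\sigma_j)\geq\mathrm{length}(\gm_j)-CT_j$. So $T_j\to\infty$, and the lengths and the rises are $O(T_j)$. Theorem \ref{thA}, applied to a subsequence, gives $\mu\in\fM$ with $A(\mu)-\langle c,\rho(\mu)\rangle+\alpha\leq-\epsilon$. This contradicts (\ref{ab}).
\End

The next lemma adapts the surgery in \cite{M}. The new curves may have different durations from the old ones.

\begin{Lemma}[Exchange]\label{exchange}
Let $\sigma_1,\sigma_2$ be orbit segments of solutions in $\Mc$. Let $\sigma_{12},\sigma_{21}$ be strictly admissible curves, where $\sigma_{ij}$ goes from the initial point of $\sigma_i$ to the terminal point of $\sigma_j$ in $Q$. Then
\[
A_c(\sigma_{12})+A_c(\sigma_{21})\geq A_c(\sigma_1)+A_c(\sigma_2).
\]
In particular, taking $\sigma_1=\sigma_2$, no strictly admissible curve with the same endpoints as $\sigma_1$ has smaller $A_c$.
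\end{Lemma}
\Proof
Suppose not. Let $\zeta_i\in\Mc$ be the initial condition of $\sigma_i$ and $\tau_i$ its duration. By perturbing $\sigma_{12}$ and $\sigma_{21}$, we find $\delta>0$ and neighborhoods $V_i$ of $\zeta_i$ with the following property. Any two orbit segments in $Q$ of durations $\tau_1,\tau_2$, with initial conditions in $V_1,V_2$, can be replaced by two crossing admissible curves of bounded duration so that the total $A_c$ drops by at least $\delta$. In case (B) these curves lie in $Q$ by Lemma \ref{barrier}.

Choose ergodic $c$-minimizing measures $\mu_i$ with $\mu_i(V_i)>0$, and a typical orbit of each. Within time $O(N)$, the $i$-th orbit contains $N$ disjoint segments of duration $\tau_i$ that start in $V_i$. Exchange the $l$-th segment of the first orbit with the $l$-th segment of the second, for $l=1,\dots,N$. We obtain two admissible curves in $Q$ of total duration $O(N)$, with total $A_c$ at most $o(N)-\delta N$. This contradicts Lemma \ref{lower}.
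\End

In case (P) these estimates become uniform. Fix $K_0$ larger than all values of $L$ at speeds at most $\mathrm{diam}\,M$. A \emph{connection} is a curve of duration $1$ consisting of a minimal geodesic and an affine function $u$ with slope in $[K_0,K_0+1]$. Connections are strictly admissible, they join any two points of $Q$, and they satisfy $A_c\leq C_0$ for some $C_0>0$.

\begin{Lemma}\label{bounded}
In case (P), $A_c\geq-C_0$ on all admissible curves, and $A_c\leq C_0$ on all orbit segments of solutions in $\Mc$.
\end{Lemma}
\Proof
For the first bound, close the curve with a connection, repeat the resulting loop many times, and apply Lemma \ref{lower}. The second bound is the last assertion of Lemma \ref{exchange}.
\End

On an orbit segment of duration $1$ we have $A_c\geq\frac12\int L\,dt-C$. So, by Lemma \ref{compact}, a bound for $A_c$ on unit segments confines a solution to a compact set. Hence $\Mc$ is compact in case (P). In case (B) it is a closed subset of $\cK$.

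\section{Energy of minimizing orbits}

We first observe that
\begin{equation}\label{sign}
\alpha H\geq0\quad\text{on }\Mc .
\end{equation}
Indeed, suppose that $\alpha H<0$ on a solution in $\Mc$, and run a unit segment at speed $s=1+\kappa\sgn\alpha$. For small $\kappa>0$, the new curve is strictly admissible by (\ref{speed}), and $A_c$ drops by $\kappa|\alpha|/s$. This contradicts Lemma \ref{exchange}.

\subsection{Variation of an orbit of zero energy}

\begin{Lemma}\label{riccati}
Let $K\subset\tQ$ be compact. For all sufficiently small $\kappa>0$ the following holds. Let $\sigma$ be the orbit segment of a solution $[a,b]\to K\cap\{H=0\}$, and let $B$ be a primitive of $H_u$ along it. Then there is an admissible curve $\sigma'$, of duration at most $2(b-a)$, whose endpoints differ from those of $\sigma$ only in $u$ and by at most $\kappa\lambda$, such that
\[
A_c(\sigma')\leq A_c(\sigma)+2\kappa\lambda-\frac{\kappa|\alpha|}{2}\log\Big(1+\lambda\int_a^be^{\max\{B(a),B(b)\}-B(t)}\,dt\Big).
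\]
\end{Lemma}
\Proof
Put $y=e^{-B}/G$, where
\[
G(t)=\frac{e^{-B(b)}}{\lambda}+\int_t^be^{-B}\quad\text{if }B(b)\geq B(a),\qquad
G(t)=-\frac{e^{-B(a)}}{\lambda}-\int_a^te^{-B}\quad\text{otherwise.}
\]
In both cases $\dot G=-e^{-B}$, so $y$ solves the Riccati equation
\[
\dot y=y^2-H_u\,y .
\]
In the first case, $|\dot B|\leq\lambda$ gives
\[
\frac1{y(t)}\geq\frac{e^{-\lambda(b-t)}}{\lambda}+\int_t^be^{-\lambda(\tau-t)}\,d\tau=\frac1\lambda .
\]
The second case is symmetric. So $|y|\leq\lambda$. Since $y=-\dot G/G$, the integral $\int_a^b|y|\,dt$ equals the logarithm in the statement.

Write $\sigma=(\gm,u)$, and let $\sigma'$ be the curve $(\gm,u+\kappa y)$ run at speed $s=1+\kappa|y|\sgn\alpha$. We take $\kappa\lambda\leq\frac12$, so that $\frac12\leq s\leq\frac32$. Since $H=0$, (\ref{speed}) gives
\[
s^{-1}L(\gm,u+\kappa y,s\dot\gm)\leq\dot u-\kappa H_uy+C\kappa^2y^2
=\dot u+\kappa\dot y-\kappa(1-C\kappa)y^2,
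\]
where $C$ depends only on $K$. Hence $\sigma'$ is admissible if $C\kappa\leq1$. The rise changes by at most $2\kappa\lambda$, and $\int_\gm\eta_c$ does not change. The term $\alpha T$ changes by
\[
\alpha\int_a^b(s^{-1}-1)\,dt=-\kappa|\alpha|\int_a^b\frac{|y|}{s}\,dt\leq-\frac{\kappa|\alpha|}{2}\int_a^b|y|\,dt .
\]
This proves the lemma.
\End

\subsection{The periodic case}

\begin{Proposition}\label{nonzero}
Assume (P). For every $C_1$ there are a compact set $K\subset\tQ$ and $\delta>0$ with the following property. If a solution on $(-\infty,0]$ satisfies $A_c\leq C_1$ on all its segments, then it lies in $K$ and satisfies $\delta\leq H/\alpha\leq\delta^{-1}$.
\end{Proposition}
\Proof
The set $K$ is given by the remark after Lemma \ref{bounded}. The initial conditions of the solutions in question form a closed subset of $K$, invariant under the backward flow. So $|H|$ has a positive lower bound on it, unless one of these solutions has $H\equiv0$.

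Suppose that such a solution exists. Given $T$, let $t_*$ maximize $B$ on $[-2T,0]$. One of the intervals $[-2T,t_*]$ and $[t_*,0]$ has length at least $T$, and on it the integrand in Lemma \ref{riccati} is at least $1$. We obtain an admissible curve with
\[
A_c\leq C_1+2\kappa\lambda-\tfrac12\kappa|\alpha|\log(1+\lambda T),
\]
where $\kappa$ does not depend on $T$. For large $T$ this contradicts Lemma \ref{bounded}.

Thus $|H|$ is bounded away from zero. Suppose that $\alpha H<0$ on one of the solutions. By (\ref{speed}), it remains admissible when run at a constant speed $1+\kappa\sgn\alpha$ with $\kappa$ small. This lowers $A_c$ by an amount proportional to the duration, which again contradicts Lemma \ref{bounded}.
\End

By Lemma \ref{bounded}, the proposition applies to every solution in $\Mc$. So $\alpha H>0$ on $\Mc$ in case (P).

\subsection{The case of strict barriers}

\ProofOf{Theorem \ref{thB}(ii)}
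Let $\mu$ be ergodic and $c$-minimizing. If $H\neq0$ a.e., then $\frac{d}{dt}\log|H|=-H_u$, and recurrence gives $\int H_u\,d\mu=0$.

Otherwise $H=0$ a.e. Suppose that $\int H_u\,d\mu\neq0$. Apply Lemma \ref{riccati} on $[0,T]$ to a typical orbit, with $B(0)=0$ and $\kappa\lambda\leq\eps/\lambda$. By Lemma \ref{barrier}, the curve $\sigma'$ lies in $Q$. Integrating over $[0,1]$ if $B(T)\geq0$, and over $[T-1,T]$ otherwise, we see that the logarithm is at least $|B(T)|-C$. This grows linearly in $T$, while $A_c(\sigma)=o(T)$. We have a contradiction with Lemma \ref{lower}, so $\mu$ is neutral.

For the second assertion we use a monotonicity argument in the manner of Struwe \cite{St}. For $|k|<\eps$, the Hamiltonian $H+k$ has the same barriers, and its Lagrangian is $L-k$. Let $\alpha_k$ be its $\alpha$ function at $c$. Orbit segments of $H+k$ are admissible for $H+k'$ if $k'\geq k$. So $\alpha_k$ is nondecreasing in $k$, by Theorem \ref{thA}.

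Let $\alpha_k$ be finite and nonzero, and suppose that a $c$-minimizing measure of $H+k$ charges $\{H+k=0\}$. Then an ergodic one is carried by this set. Run a typical orbit at speed $s=1+\kappa\sgn\alpha_k$. By (\ref{speed}), it is admissible for $H+k+C\kappa^2$, and its rotation vector is multiplied by $s$. Theorem \ref{thA} gives
\[
\alpha_{k+C\kappa^2}\geq\alpha_k+\kappa|\alpha_k|\qquad\text{for all small }\kappa>0 .
\]
So $k\mapsto\alpha_k$ has no finite derivative at $k$. By Lebesgue's theorem on monotone functions, such $k$ form a null set.
\End

\section{The graph property}

The two lemmas of this section complete the proof of Theorem \ref{thB}.

\begin{Lemma}\label{inj}
The projection $\pi$ is injective on $\Mc$.
\end{Lemma}
\Proof
Suppose that $\zeta_1\neq\zeta_2$ in $\Mc$ have the same projection. Let $\sigma_1,\sigma_2$ be their orbit segments on $[-1,1]$. The curve that follows $\sigma_1$ on $[-1,0]$ and $\sigma_2$ on $[0,1]$ is admissible and has a corner. By Lemma \ref{tonelli}, there is an orbit segment $(X,Y)$ with the same initial point and the same homotopy class, whose final value of $u$ is lower by some $d>0$. The function
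\[
y(t)=d\,\frac{e^{2\lambda(t+1)}-1}{e^{4\lambda}-1}
\]
satisfies $y(-1)=0$, $y(1)=d$ and $\dot y>\lambda y\geq0$. So $(X,Y+y)$ is strictly admissible, with the same endpoints and the same $A_c$ as the curve with a corner. Since $\alpha\neq0$, a small change of its duration lowers $A_c$. We do the same with the indices reversed. The two resulting curves contradict Lemma \ref{exchange}.
\End

\begin{Lemma}\label{lip}
If $K\subset\Mc\cap\{H\neq0\}$ is compact, then the inverse of $\pi|_K$ is Lipschitz.
\end{Lemma}
\Proof
Otherwise there is a sequence of pairs $\zeta_1,\zeta_2\in K$ such that $D/\Delta\to0$, where
\[
D=\dist(\pi\zeta_1,\pi\zeta_2),\qquad\Delta=\dist(\zeta_1,\zeta_2).
\]
By Lemma \ref{inj} and compactness, we may assume that both points converge to the same $\zeta_*\in K$. Put $H_*=H(\zeta_*)$. By (\ref{sign}), $\alpha/H_*>0$. We work in a coordinate ball, and write $z=(x,u)$ and $\dot z=(v,r)$. Let $(z_*,\dot z_*)$ correspond to $\zeta_*$.

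\medskip\noindent\textbf{(a) The time function.}
The derivative of $F\mapsto F\,L(z,v/F)$ at $F=1$ is $-H$. So near $(z_*,\dot z_*)$ the equation
\[
r=F\,L(z,v/F)
\]
defines a $C^2$ function $F(z,\dot z)$ with values near $1$. It equals $1$ along orbit segments. By the mean value theorem there is $c_1>0$ such that
\begin{equation}\label{F}
\alpha\big(F(z,\dot z)-1\big)\leq-c_1\big(r-L(z,v)\big)\qquad\text{whenever }r\geq L(z,v).
\end{equation}
Consider a $C^1$ curve with $(z,\dot z)$ near $(z_*,\dot z_*)$. When run at speed $1/F$, it satisfies $\dot u=L$ and has duration $\int F\,dt$. By (\ref{speed}), an arbitrarily small further change of speed makes it strictly admissible.

\medskip\noindent\textbf{(b) Two crossing curves.}
Let $z_i(t)$, $|t|\leq\tau$, be the orbit segments of the $\zeta_i$, and let $v_i$ be their velocities in $M$. We will fix $\tau$ small and then go far enough along the sequence that $D\leq\tau^2\Delta$. The constants below do not depend on $\tau$ or on the pair. Put $\bar z=(z_1+z_2)/2$ and $d=z_2-z_1$.

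For $|t|\leq\tau$, the distance between the two solutions is comparable to $\Delta$. Both $\dot z$ and $\ddot z$ are $C^1$ functions on the phase space. Therefore
\[
|\dot d|+|\ddot d|\leq C\Delta,\qquad |d|\leq D+C\tau\Delta\leq C\tau\Delta .
\]
Since $(z,v)$ are coordinates on the phase space, $|v_1-v_2|\geq c_2\Delta$ for small $\tau$. By (H1) and Taylor's formula,
\[
\tfrac12L(z_1,v_1)+\tfrac12L(z_2,v_2)-L\big(\bar z,\tfrac{v_1+v_2}2\big)
\geq c_3|v_1-v_2|^2-C|d|\,|v_1-v_2|-C|d|^2\geq c_4\Delta^2
\]
for small $\tau$. The left side is the value of $r-L$ at $(\bar z,\dot{\bar z})$. So (\ref{F}) gives
\begin{equation}\label{gain}
\alpha\big(F(\bar z,\dot{\bar z})-1\big)\leq-c_1c_4\Delta^2 .
\end{equation}

Let $e(t)$ be the affine function with $e(-\tau)=-d(-\tau)/2$ and $e(\tau)=d(\tau)/2$. Then $\bar z+e$ joins $z_1(-\tau)$ to $z_2(\tau)$, and $\bar z-e$ joins $z_2(-\tau)$ to $z_1(\tau)$. We have $|e|\leq C\tau\Delta$ and
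\[
|\dot e|=\frac{|d(\tau)+d(-\tau)|}{4\tau}\leq\frac{C(D+\tau^2\Delta)}{\tau}\leq C\tau\Delta .
\]
The first-order terms in $e$ cancel in the next sum, so (\ref{gain}) yields
\[
\alpha\big(F(\bar z+e,\dot{\bar z}+\dot e)+F(\bar z-e,\dot{\bar z}-\dot e)-2\big)\leq-2c_1c_4\Delta^2+C\tau^2\Delta^2<0
\]
for small $\tau$. Reparametrize $\bar z\pm e$ as in (a). The total rise is the same as for $z_1$ and $z_2$. So is the total integral of $\eta_c$, which is exact on the ball. The total of the terms $\alpha T$ is strictly smaller. This contradicts Lemma \ref{exchange}.
\End

\section{The hull function}

In this section we prove Theorem \ref{thC}. We assume (P) and regard $u$ as a real variable. A \emph{phase} along a curve $\gm$ is a function $\theta$ with $\dot\theta=\eta_c(\dot\gm)-\alpha$. Then $A_c$ is the increment of $u-\theta$.

Let $E\subset M\times\R\times\R$ be the set of all limits of $(\gm_j,u_j,\theta_j)(T_j)$, where $(\gm_j,u_j)$ is admissible on $[0,T_j]$, $T_j\to\infty$, and $\theta_j$ is the phase with $\theta_j(0)=u_j(0)$. The set $E$ is closed and invariant under $(u,\theta)\mapsto(u\pm1,\theta\pm1)$. As with the Peierls barrier, we define
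\[
U(x,\theta)=\inf\{u:(x,u,\theta)\in E\}.
\]
Clearly $U(x,\theta+1)=U(x,\theta)+1$.

\Claim{A} We have $-C_0\leq U(x,\theta)-\theta\leq3C_0$. In particular, the infimum is attained.

\medskip\ProofOf{Claim A}
The lower bound follows from Lemma \ref{bounded}. For the upper bound, take a long orbit segment of a solution in $\Mc$ and follow it by a connection to a point over $x$. Precede it by a connection along which $\gm$ is constant. Varying the slope of this first connection in $[K_0,K_0+1]$ moves the initial value of $u$, and hence the final phase, through an interval of length $1$. After an integer translation we can therefore make the final phase equal to $\theta$. The whole curve has $A_c\leq3C_0$.
\End

\Claim{B} Let $\gm$ be a $C^1$ curve on $[0,T]$ with a phase $\theta$. Let $u$ solve $\dot u=L(\gm,u,\dot\gm)$ with $u(0)=U(\gm(0),\theta(0))$. Then $U(\gm(T),\theta(T))\leq u(T)$.

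\medskip\ProofOf{Claim B}
Take curves that realize the point $(\gm,u,\theta)(0)\in E$. Extend them along $C^1$-small perturbations of $\gm$, solving $\dot u=L$. By continuous dependence, $(\gm,u,\theta)(T)\in E$.
\End

\Claim{C} For each $(x,\theta_0)$ there is a solution of (\ref{ode}) on $(-\infty,0]$ with $\gm(0)=x$ and $u(t)=U(\gm(t),\theta(t))$ for all $t\leq0$, where $\theta$ is the phase with $\theta(0)=\theta_0$. All these solutions lie in one compact subset of $\tQ$ and satisfy $\delta\leq H/\alpha\leq\delta^{-1}$ for one $\delta>0$.

\medskip\ProofOf{Claim C}
Take curves that realize $(x,U(x,\theta_0),\theta_0)$, and replace them by orbit segments using Lemma \ref{tonelli}. The final phases do not change and the final values of $u$ do not increase. By the minimality of $U$, these values still converge to $U(x,\theta_0)$. The total $A_c$ is bounded, so by Lemma \ref{bounded} $A_c$ is uniformly bounded on all subsegments. Hence the solutions stay in a compact set.

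Shift time so that they end at $0$, and extract a limit solution. Each point $(\gm,u,\theta)(t)$ of the limit belongs to $E$, so $u(t)\geq U(\gm(t),\theta(t))$. If this inequality were strict at some $t<0$, then Claim B and uniqueness for the scalar equation $\dot u=L$ would give $U(x,\theta_0)<u(0)$. This is false, so equality holds.

By Claim A, every segment of this solution has $A_c\leq4C_0$. Proposition \ref{nonzero} gives the last assertion.
\End

\ProofOf{Theorem \ref{thC}}
On the abelian cover, $\bar c(\gm(t))-\alpha t$ is a phase along any curve $\gm$. Fix $(x_0,t_0)$. Claim C gives a solution $(\gm,u,p)$ on $[t_0-1,t_0]$ with $\gm(t_0)=x_0$ and $u(t)=w(\gm(t),t)$.

For $(x,t)$ near $(x_0,t_0)$, deform $\gm$ to a curve from $\gm(t_0-1)$ at time $t_0-1$ to $x$ at time $t$. We do this by a cut-off translation in a chart around $x_0$ and an affine change of time. Solve $\dot u=L$ along this curve from the value $u(t_0-1)$, and call the final value $\Psi(x,t)$. By the compactness in Claim C, $\Psi$ is $C^1$ on a ball of uniform radius, with uniformly bounded derivatives. By Claim B, $w\leq\Psi$, with equality at $(x_0,t_0)$. Since $(\gm,u)$ is an orbit segment, the first variation formula gives
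\begin{equation}\label{first}
D\Psi(x_0,t_0)=p(t_0),\qquad\Psi_t(x_0,t_0)=-H(x_0,w(x_0,t_0),p(t_0)).
\end{equation}

Such an upper support exists at every point, so $w$ is Lipschitz. Since $\alpha\neq0$, so is $U$. Where $w$ is differentiable, its derivatives are given by (\ref{first}). Thus the equation holds a.e., and $\partial_\theta U=-w_t/\alpha=H/\alpha\in[\delta,\delta^{-1}]$ a.e. By convexity, $w$ is a viscosity subsolution. A $C^1$ function touching $w$ from below has the same derivatives as $\Psi$ at the contact point, so $w$ is also a supersolution.

Finally, let $V(x,\cdot)$ be the inverse of $U(x,\cdot)$. The function $V-u$ is continuous on $Q$. For $T>0$ and $\zeta\in\tQ$, let $\sigma$ be the orbit segment of $\zeta$ on $[0,T]$, and put
\[
f(\zeta)=(V-u)(\sigma(T))-(V-u)(\sigma(0))+A_c(\sigma).
\]
If $\theta$ is the phase with $\theta(0)=V(\sigma(0))$, then $f(\zeta)=V(\sigma(T))-\theta(T)$. This is nonnegative by Claim B. The integral of $f$ against any $c$-minimizing measure is zero, so $f=0$ on $\Mc$ by continuity. Hence $V$ is a phase along every orbit in $\Mc$. This means that the orbit lifts to the graph of a time translate of $w$.
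\End

\section{Closed orbits}

Throughout this section the barriers in case (B) are strict. Let $m$ be an integer, with $m=0$ in case (B). Let $S$ be a point or a sphere of positive dimension. A family of loops $(\gm_q)_{q\in S}$ in $M$ is \emph{essential} if it is not homotopic to a family of constant loops.

\begin{Proposition}\label{minimax}
Let $(\gm_q,u_q)_{q\in S}$ be a $C^1$ family of strictly admissible curves of duration $T_1$ and rise $m$, lying in the interior of $Q$. Suppose that the $\gm_q$ form an essential family of loops. Then $\tQ$ contains a neutral closed orbit with rise $m$ over a period $T\leq T_1$. Its projection to $M$ is freely homotopic to the $\gm_q$.
\end{Proposition}

\subsection{Modification of the Hamiltonian}

We first make $H$ quadratic at infinity, as in \cite{AF,WY}. For $R>0$, let $\chi_R$ be a smooth cut-off equal to $1$ on $[0,R+1]$ and to $0$ on $[R+2,\infty)$. Let $b_R$ be smooth and convex, zero on $(-\infty,R^2]$, and positive with slope $1$ on $[(R+1)^2,\infty)$. Put
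\[
H_R=\chi_R(|p|)\,H+\nu_R\,b_R(|p|^2).
\]
For $\nu_R$ large, $H_R$ satisfies (H1)--(H3) with the same $\lambda$, and $H_R\geq|p|-C$ with $C$ independent of $R$. It equals $H$ for $|p|\leq R$. So its Lagrangian $L_R$ satisfies (\ref{super}) for $K\leq R$, with $C_K$ independent of $R$. For large $|v|$, $L_R$ equals $|v|^2/4\nu_R$ plus a constant. If $R$ is large, the barriers and the given family keep their properties.

Fix $K$ with $|m|+1<K\iota$, and put $T_0=1/C_K$. A loop of duration $T\leq T_0$ with $\int_0^TL_R\,dt\leq m$ has length less than $\iota$. A family of such loops is not essential, since it contracts along geodesics from the base points.

Consider a solution for $H_R$ with rise $m$ over a period $T\in[T_0,T_1]$. At some time $L_R\leq|m|/T_0$. For large $R$, it follows that $\dot x$, $p$ and $H_R$ are bounded at that time, independently of $R$. By (\ref{energy}), $|p|$ is then bounded along the whole solution, independently of $R$. We fix $R$ larger than this bound, so that every such solution solves the original system. In the next subsection we write $H,L$ for $H_R,L_R$.

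\subsection{A periodic variational principle}

Let $\Lambda$ be the component of $W^{1,2}(\R/\Z,M)$ that contains the loops $\gm_q$. For $T>0$, $(\gm,a)\in\Lambda\times\R$ and $k\in\R$, solve
\begin{equation}\label{loop}
u'=T\big(L(\gm,u,\gm'/T)-k\big),\qquad u(0)=a,
\end{equation}
on $[0,1]$. Put $W(\tau)=\exp(-T\int_0^\tau L_u)$. Then
\[
\frac{\partial u(1)}{\partial k}=-\frac{T}{W(1)}\int_0^1W\leq-Te^{-\lambda T}.
\]
So there is exactly one $k=:F_T(\gm,a)$ for which $u(1)=a+m$. Since $L$ is quadratic and independent of $u$ for large $|v|$, the implicit function theorem shows that $F$ is $C^1$ in $(T,\gm,a)$. Linearizing (\ref{loop}) gives, in local coordinates,
\begin{equation}\label{dF}
\Big(T\int_0^1W\Big)\,dF_T(\xi,b)=\int_0^1W\big(T\,L_x\cdot\xi+L_v\cdot\xi'\big)\,d\tau+(1-W(1))\,b .
\end{equation}

At a critical point we have $W(1)=1$, and $WL_v$ is absolutely continuous and periodic with $(WL_v)'=TWL_x$. So $p=L_v$ is periodic and $p'=T(L_x+L_up)$. Therefore \emph{a critical point of $F_T$ at level $0$ is a neutral closed orbit of period $T$ and rise $m$.}

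In case (P) let $X=\Lambda\times\R/\Z$. In case (B) let
\[
X=\{(\gm,a)\in\Lambda\times\R:\varphi_-(\gm(0))<a<\varphi_+(\gm(0))\}.
\]
In case (B), suppose that $F_T(\gm,a)\leq\eps/2$. By (\ref{dom}), the periodic function $g=u-\varphi_\pm(\gm)$ satisfies $g'\geq T(\eps/2-\lambda|g|)$. So it never enters the interval $(-\eps/2\lambda,\eps/2\lambda)$. Hence $X\cap\{F_T\leq\eps/2\}$ is open and closed in the sublevel set $\{F_T\leq\eps/2\}$ of the complete manifold $\Lambda\times\R$. Its curves lie in $Q$.

Integrating (\ref{loop}) gives $\int_0^1L\,d\tau=m/T+F_T$. So the energy $\int|\gm'|^2$ is bounded on sublevel sets of $F_T$, locally uniformly in $T$. Differentiating (\ref{loop}) in $T$ shows that $\partial_TF_T$ is bounded on sets of bounded energy, also locally uniformly in $T$.

\begin{Lemma}\label{ps}
$F_T$ satisfies the Palais--Smale condition at level $0$ on $X$.
\end{Lemma}
\Proof
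We follow Benci's argument \cite{Be}. Let $F_T(\gm_j,a_j)\to0$ and $dF_T(\gm_j,a_j)\to0$. The energies are bounded, the $u_j$ have bounded variation, and the $W_j$ are equi-Lipschitz and bounded away from zero. Passing to a subsequence, we may assume that $a_j$ converges, that $\gm_j$ converges uniformly and weakly in $W^{1,2}$, that $u_j$ converges pointwise, and that $W_j$ converges uniformly.

Write $\gm_j=\exp_{\gm_0}(q_j)$, where $\gm_0$ is a smooth loop close to the limit, and let $q$ be the limit of the $q_j$. In these coordinates the Lagrangian $\tilde L(\tau,q,u,v)$ satisfies
\[
|\tilde L_q|\leq C(1+|v|^2),\qquad|\tilde L_v|\leq C(1+|v|),\qquad\tilde L_{vv}\geq C^{-1}.
\]
Apply (\ref{dF}) to $\xi_j=q_j-q$ and $b=0$. The term with $\tilde L_q$ tends to zero, because $\xi_j\to0$ uniformly. Hence
\[
\int_0^1W_j\,\tilde L_v(\tau,q_j,u_j,q_j')\cdot\xi_j'\,d\tau\to0 .
\]
The same integral with $q'$ in place of $q_j'$ also tends to zero. Indeed, $W_j\tilde L_v(\tau,q_j,u_j,q')$ converges in $L^2$ by dominated convergence, and $\xi_j'\to0$ weakly. Subtracting and using $\tilde L_{vv}\geq C^{-1}$, we get $\int|\xi_j'|^2\to0$.
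\End

\ProofOf{Proposition \ref{minimax}}
Call $T>0$ \emph{feasible} if there is a continuous map $S\to X\cap\{F_T\leq0\}$ whose $\Lambda$-component is homotopic to the given family. The given family has $F_{T_1}<0$, so $T_1$ is feasible. No $T\leq T_0$ is feasible. Let $T_*\in[T_0,T_1]$ be the infimum of the feasible values.

Suppose that $F_{T_*}$ has no critical point at level $0$ in $X$. By Lemma \ref{ps} and the deformation lemma, there is $\delta>0$ such that $X\cap\{F_{T_*}\leq\delta\}$ can be deformed within $X$ into $\{F_{T_*}\leq-\delta\}$. Take a feasible $T$ close to $T_*$. By the bound on $\partial_TF_T$, the corresponding family satisfies $F_{T_*}\leq\delta$. After the deformation it satisfies $F_{T_*}\leq-\delta$. Since $S$ is compact, some $T<T_*$ is then feasible. This is a contradiction, so the required critical point exists.
\End

\subsection{Proofs of Theorem \ref{thD} and Corollary \ref{cor}}

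Essential families exist on every $M$, as in \cite{LF}. A noncontractible loop is one. If $M$ is simply connected, then $\pi_j(\Omega M)=\pi_{j+1}(M)\neq0$ for some $j\geq1$, and we take a smooth family of based loops representing a nonzero class. Suppose that it were homotopic to a family of constant loops. Evaluation at the base point shows that the latter family is null-homotopic. This is impossible, because $\pi_j(\Omega M)$ injects into $\pi_j$ of the free loop space.

\medskip\ProofOf{Theorem \ref{thD}}
(i) Take a smooth essential family of loops of duration $1$. For all large $m$, the curves $(\gm_q(t),mt)$ are strictly admissible. Proposition \ref{minimax} gives a closed orbit on which the mean of $L$ is at least $m$. This mean does not change when an orbit is iterated, so we obtain infinitely many geometrically distinct orbits. For large $m$, $H$ is positive where $L\geq m$. By (\ref{energy}), $H$ is then positive on the whole orbit.

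(ii) By (\ref{slow}), any smooth essential family, traversed slowly, lifts to a strictly admissible family in the graph of $\psi$. So Proposition \ref{minimax} applies. At a neutral rest point we have $H_p=0$, $H=0$, $H_u=0$ and $H_x=-H_up=0$. This cannot happen if $0$ is a regular value.

For the entropy we argue as in \cite{Man}. Let $\cK_\infty\subset\cK$ be the compact set of points whose complete orbits lie in $\tQ$. Fix $x_0\in M$. By (\ref{slow}) and Lemmas \ref{tonelli} and \ref{barrier}, every class in $\pi_1(M,x_0)$ of length at most $\delta_0T$ is the projection of a solution in $\tQ$ of duration $T$. For some $a>0$ and all large $T$, there are at least $e^{aT}$ such classes. Solutions in different classes are at distance at least $\iota$ at some time.

Fix $\tau>0$, and cover $\cK_\infty$ by $N$ open $(\tau,\iota/4)$-Bowen balls. By compactness, there is $T_2>\tau$ such that these balls cover every point whose solution stays in $\tQ$ during $[-T_2,T_2]$. Divide $[T_2,T-T_2]$ into blocks of length $\tau$, and treat the two remaining end intervals by a finite cover that does not depend on $T$. This gives $e^{aT}\leq CN^{T/\tau}$ for all large $T$, so $N\geq e^{a\tau}$. Hence the topological entropy on $\cK_\infty$ is at least $a$.
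\End

\ProofOf{Corollary \ref{cor}}
The constants $\pm b$ are strict barriers, and $\psi=0$ is a positive section. Let $h_0=\min H(x,0,p)>0$. On $\tQ\cap\{H\leq h_0/2\}$ we have $u\neq0$, and concavity gives
\[
H_u\geq\frac{h_0}{2b}\quad\text{if }u<0,\qquad H_u\leq-\frac{h_0}{2b}\quad\text{if }u>0 .
\]
So $H_u$ has constant sign along every orbit in $\tQ\cap\{H\leq0\}$. This set therefore carries no neutral ergodic measure and no neutral closed orbit.

If $0<H\leq h_0/2$ at some point of a complete orbit in $\tQ$, then by (\ref{energy}) $H$ decays exponentially in one time direction. Such a point is not recurrent. For $c\neq0$ we have $\alpha(c)>0$, and the ergodic $c$-minimizing measures are neutral by Theorem \ref{thB}(ii). Hence $\Mc\subset\{H\geq h_0/2\}$, and $\Mc$ is a Lipschitz graph by Theorem \ref{thB}. The closed orbits of Theorem \ref{thD}(ii) are neutral, so they lie in $\{H>0\}$, where there are no rest points.
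\End

\end{document}
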